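\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Binary Egyptian Fractions]{A Secondary Term and Power Savings for Binary Egyptian Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of solutions of $\frac an=\frac1x+\frac1y$ with $n\le N$ and $(n,a)=1$. We find a secondary term in the asymptotic formula of Huang and Vaughan, after which the error is essentially $(N/a)^{1/2}$ for all $a$. Using the recent zero-free half-plane for the zeta function, we reduce this error to $O(N^{\eps}\min(N^{17/37},(N/a)^{38/77}))$. We also determine how large the original error term can be as $a$ varies.
\end{abstract}
\maketitle

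\section{Introduction}

\noindent Let $R(n;a)$ be the number of solutions of the Diophantine equation
\[
\frac an=\frac1x+\frac1y
\]
in positive integers $x,y$. Background on this equation can be found in Guy \cite{Guy} and in Croot \emph{et al.} \cite{Cro}. Our subject is the mean value
\[
S(N;a)=\sum_{\substack{n\le N\\(n,a)=1}}R(n;a).
\]
Put $\mathcal F_a(s)=\sum_{(n,a)=1}R(n;a)n^{-s}$. The expected main term is
\[
\mathcal M(N;a)=\Res_{s=1}\mathcal F_a(s)\frac{N^s}s
=\frac{3N}{\pi^2a}\Bigg(\prod_{p|a}\frac{p-1}{p+1}\Bigg)\big((\log N)^2+c_1(a)\log N+c_0(a)\big),
\]
and we write $\Delta(N;a)=S(N;a)-\mathcal M(N;a)$. Huang and Vaughan \cite{HV} proved that
\begin{equation}\label{e:HV}
\Delta(N;a)\ll N^{1/2}(\log N)^5\frac a{\phi(a)}\prod_{p|a}\big(1-p^{-1/2}\big)^{-1},
\end{equation}
and suggested that a bound $O(N^\theta)$ with $\frac13<\theta<\frac12$ might be attainable. Jia \cite{Jia} evaluated $c_0(a)$ more precisely. Xiao and Zhai \cite{XZ} obtained an error term of prime number theorem type and, on the Riemann Hypothesis, a power saving.

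It turns out that $\Delta(N;a)$ contains a secondary term, governed by the ratio $N/a^2$. Define
\[
\psi(w)=1-2w-\sqrt{\max(1-4w,0)},\qquad B(s)=\zeta(2s-1)\frac{\Gamma(1-s)^2}{\Gamma(2-2s)},
\]
\[
\Phi(y)=\sum_{k,l\ge1}\mu(k)^2\,l\,\psi\Big(\frac y{kl^2}\Big)-\Res_{s=1}\frac{\zeta(s)B(s)y^s}{\zeta(2s)s}\qquad(y>0),
\]
and
\[
\Xi(N;a)=\phi(a)\sum_{r|a^\infty}(-1)^{\Omega(r)}\Phi\Big(\frac N{ra^2}\Big).
\]
Here $r|a^\infty$ means that every prime factor of $r$ divides $a$, and $\Omega(r)$ counts the prime factors with multiplicity.

\begin{thm}\label{t:1}
Uniformly for $N\ge1$ and $a\in\mathbb N$ we have
\begin{equation}\label{e:t1a}
S(N;a)=\mathcal M(N;a)+\Xi(N;a)+O\Bigg(\Big(\frac Na\Big)^{1/2}\prod_{p|a}\big(1-p^{-1/2}\big)^{-2}\Bigg)
\end{equation}
and
\begin{equation}\label{e:t1b}
\Delta(N;a)\ll N^{1/2}\prod_{p|a}\big(1+p^{-1/2}\big).
\end{equation}
\end{thm}

The estimate \eqref{e:HV} ceases to give an asymptotic formula before $a$ reaches $N^{1/2}$. By contrast, \eqref{e:t1a} saves a power for all $a\le N^{1-\eps}$. This is essentially the whole range, since $S(N;a)=0$ for $a>2N$.

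For the next theorem we use the statement
\begin{equation}\label{e:QRH}
\zeta(s)\ne0\quad\text{when}\quad\Re s>\tfrac78,
\end{equation}
which is part of Theorem 1.1 of the recent preprint \cite{OAI} and is accompanied by a Lean formalization. Theorems \ref{t:1} and \ref{t:3} do not depend on it.

\begin{thm}\label{t:2}
Let $\eps>0$. Uniformly for $N\ge1$ and $a\in\mathbb N$ we have
\[
S(N;a)=\mathcal M(N;a)+\Xi(N;a)+O\Big(N^\eps\min\big(N^{17/37},(N/a)^{38/77}\big)\Big)
\]
and $\Xi(N;a)\ll N^{7/16+\eps}a^{1/8}$. In particular
\[
\Delta(N;a)\ll N^{17/37+\eps}+N^{7/16+\eps}a^{1/8}.
\]
\end{thm}

Thus the bound suggested in \cite{HV} holds for every $\theta>\frac{17}{37}=0.459\ldots$, uniformly for $a\le N^{13/74}$. It holds with some $\theta<\frac12$ in every range $a\le N^{1/2-\eta}$. Our last theorem shows that it fails when $a$ is near $N^{1/2}$, and that both factors in \eqref{e:t1b} are needed.

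\begin{thm}\label{t:3}
As $N\to\infty$ we have $\max_{p\ \mathrm{prime}}|\Delta(N;p)|\asymp N^{1/2}$ and
\[
\max_{a\in\mathbb N}|\Delta(N;a)|=N^{1/2}\exp\Big(\big(\sqrt2+o(1)\big)\frac{\sqrt{\log N}}{\log\log N}\Big).
\]
\end{thm}

We start from the parametrization of the solutions in \cite{HV}, but we do not use characters. The main point is that, once a multiple of $B(s)$ is removed, the series $q^s\sum_{q|u+v}(uv)^{-s}$ behaves like $\zeta(s)^2$, uniformly in $q$. A term of the same shape as $B(s)$ occurs in Atkinson's dissection \cite{At2}. We treat the factor $1/\zeta(2s)$ by a variant of the method of Montgomery and Vaughan \cite{MV} for squarefree numbers. The exponent $\frac{17}{37}$ comes from repeated use of a theorem of Robert and Sargos \cite{RS}.

The estimates common to all three theorems are collected in \S2. The theorems are proved in \S\S3, 4 and 5 respectively, and \S6 describes what remains open.

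\section{Preliminary Lemmas}

\noindent We write $s=\sigma+it$, $\tau=1+|t|$ and $e(x)=e^{2\pi ix}$, and $n\sim L$ means $L\le n<2L$. The positive numbers $\eps$ and $\eta$ are small, and $\eps$ may change from line to line. Implied constants may depend on them, but never on $a$ or $q$.

For a finite real sequence $\mathbf x=(x_i)$, let $\mathcal N(\mathbf x;\kappa)$ count the pairs $(i,j)$ with $|x_i-x_j|\le\kappa$. We use two standard facts. Division into intervals of length $\kappa$ and Cauchy's inequality give
\begin{equation}\label{e:pairs}
\card\{(i,j):|x_i-y_j|\le C\kappa\}\ll C\,\mathcal N(\mathbf x;\kappa)^{1/2}\mathcal N(\mathbf y;\kappa)^{1/2}\qquad(C\ge1).
\end{equation}
Fej\'er's kernel gives, when $c_i\ll1$,
\begin{equation}\label{e:fejer}
\int_{-Y}^Y\Big|\sum_ic_ie(x_iy)\Big|^2dy\ll Y\mathcal N(\mathbf x;1/Y),
\end{equation}
and the two sides have the same order when every $c_i$ is $1$.

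For $q\in\mathbb N$ and $\sigma>1$ put
\[
Z_q(s)=\sum_{\substack{u,v\ge1\\q|u+v}}(uv)^{-s},\qquad W_q(s)=q^sZ_q(s)-q^{1-s}B(s).
\]
On writing $u+v=ql$ and $m=\min(u,v)$ we obtain
\begin{equation}\label{e:right}
q^sZ_q(s)=\sum_{l\ge1}\sum_{m\le ql/2}c_{m,l}\big(m(l-m/q)\big)^{-s},\qquad c_{m,l}\in\{1,2\}.
\end{equation}
Here $m(l-m/q)\ge ml/2$, so the series is $O(1)$ on $\sigma=1+\eta$. Let
\[
g(s)=-2\cos(\pi s)\Gamma(1-s)^2(2\pi)^{2s-2}.
\]
If $\zeta(s)=\chi(s)\zeta(1-s)$, then $g(s)=\chi(s)^2(1+O(e^{-|t|}))$ for $|t|\ge1$. Thus $g(s)\ll\tau^{1-2\sigma}$ in vertical strips, away from the poles. From now on $G$ denotes any one of the functions $B,W_1,W_2,\dots$.

\begin{lem}\label{l:1}
The function $(s-1)^2G(s)$ is holomorphic and $O(\tau^4)$ for $-\frac14\le\sigma\le\frac54$. For $0<\eta\le\frac14$ and $\sigma=-\eta$ we have
\begin{equation}\label{e:left}
G(s)=g(s)\sum_\lambda\lambda^{s-1}+O(e^{-|t|}).
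\end{equation}
When $G=B$, $\lambda$ runs over the positive squares. When $G=W_q$, it runs over the numbers $m(l+m/q)$, each pair $(m,l)\in\mathbb N^2$ being counted twice.
\end{lem}

\begin{proof}
The functional equation gives $B(s)=g(s)\zeta(2-2s)$. Express $Z_q$ in terms of Hurwitz zeta functions. This continues it to $\mathbb C$ with a double pole at $1$. For $\sigma<0$, Hurwitz's formula \cite[\S2.17]{Tit} gives
\begin{align*}
Z_q(s)&=\frac{4\Gamma(1-s)^2}{q^{2s}(2\pi)^{2-2s}}\sum_{m,n\ge1}(mn)^{s-1}\sum_{b=1}^q\sin\Big(\frac{\pi s}2+\frac{2\pi mb}q\Big)\sin\Big(\frac{\pi s}2-\frac{2\pi nb}q\Big)\\
&=q^{1-2s}\Big(g(s)\sum_{q|m-n}(mn)^{s-1}+2\Gamma(1-s)^2(2\pi)^{2s-2}Z_q(1-s)\Big).
\end{align*}
The terms with $m=n$ contribute exactly $q^{1-2s}B(s)$. After multiplication by $q^s$, those with $|m-n|=ql>0$ give the series in \eqref{e:left}, and the last term is $O(e^{-|t|})$ by \eqref{e:right}. The bound $O(\tau^4)$ now holds on both edges of the strip, uniformly in $q$. It holds inside by the Phragm\'en--Lindel\"of principle.
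\end{proof}

\begin{lem}\label{l:2}
Fix a sign and let $\lambda=m(l\pm m/q)$, where $m,l\in\mathbb N$, and $m\le ql/2$ if the sign is minus. If $c_{m,l}\ll1$, $\Lambda\ge\frac12$ and $T\ge1$, then
\[
\int_{-T}^T\Big|\sum_{\lambda\sim\Lambda}c_{m,l}\lambda^{it}\Big|^2dt\ll(T+\Lambda)\Lambda^{1+\eps}.
\]
\end{lem}

\begin{proof}
Split the sum into boxes $m\sim M$, $l\sim L$ with $ML\le4\Lambda$. By \eqref{e:pairs} and \eqref{e:fejer} it suffices to show that a box contains $O((ML)^{1+\eps})$ pairs with $|\lambda-\lambda'|\le1$. Put $h=m-m'$, $j=l-l'$, $u=m+m'$ and $v=l+l'$. The condition becomes
\[
|hv+uj\pm2hu/q|\le2.
\]
If $h=0$, then $|j|\le1$, which gives $O(ML)$ solutions.

If $j=0$ and $h\ne0$, then $|ql\pm u|\le q/|h|$. When $q\ge8M$ this forces $|h|\le2$. When $q<8M$ it leaves $O(M/|h|)$ values of $u$ for each $l$ and $h$. So this case gives $O(ML\log2M)$ solutions.

Finally suppose that $j\ne0$ and $|h|\sim H$, where $1\le H\le M$. Then
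\[
\Big|\frac vu+\frac jh\pm\frac2q\Big|\le\frac1{HM}.
\]
By \eqref{e:pairs} there are $O((\mathcal N_1\mathcal N_2)^{1/2})$ solutions, where $\mathcal N_1$ and $\mathcal N_2$ count the solutions of $|vu'-v'u|\le16M/H$ and of $|jh'-j'h|\le4$ respectively. All the variables are non-zero, so the divisor bound gives $\mathcal N_1\ll(ML)^{1+\eps}M/H$ and $\mathcal N_2\ll(HL)^{1+\eps}$. Summation over $H$ completes the proof.
\end{proof}

\begin{lem}\label{l:3}
For $\frac14\le\sigma\le\frac12$ and $T\ge1$ we have $B(s)\ll\tau^{1-2\sigma+\eps}$ and
\[
\int_{-T}^T|W_q(\sigma+it)|^2dt\ll T^{3-4\sigma+\eps}.
\]
\end{lem}

\begin{proof}
The first bound follows from $B(s)=g(s)\zeta(2-2s)$. Let $P_1(s)$ be the part of \eqref{e:right} with $m(l-m/q)\le T$, and let $P_2(s)=\sum_{\lambda\le T}\lambda^{s-1}$ with $\lambda$ as in \eqref{e:left}. Put
\[
\varpi(s)=\Big(\frac{s-1}T\Big)^2e^{(s/T)^2},\qquad H=\varpi\,(W_q-P_1-gP_2).
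\]
In the strip $-\eta\le\sigma\le1+\eta$ the function $H$ is holomorphic and rapidly decreasing, and
\[
\varpi(s)\ll e^{-|t|/T},\qquad\varpi(s)g(s)\ll T^{1-2\sigma}e^{-|t|/T}.
\]
Let $\|\cdot\|_\sigma$ be the $L^2$ norm on the line $\Re s=\sigma$. We apply Lemma \ref{l:2}, with $\eps=\eta$, to dyadic blocks.

On $\sigma=1+\eta$ the tail of \eqref{e:right} contributes $\ll\sum_{j\ge0}(2^jT)^{-\eta/2}\ll1$ to the norm of $H$, and $gP_2$ contributes $\ll T^{-1-2\eta}T^{1+3\eta/2}\ll1$. The term $q^{1-s}B(s)$ is $O(\tau^{-1/2})$ there, so it too contributes $O(1)$. On $\sigma=-\eta$ the tail of \eqref{e:left} and the polynomial $P_1$ each contribute $O(T^{1+2\eta})$.

By the convexity of mean values \cite[\S7.8]{Tit}, $\|H\|_\sigma\ll T^{1+\eta-\sigma}$. For $\frac14\le\sigma\le\frac12$, Lemma \ref{l:2} also gives $\|\varpi P_1\|_\sigma^2+\|\varpi gP_2\|_\sigma^2\ll T^{3-4\sigma+\eps}$. Since $|\varpi(s)|\asymp1$ for $T\le|t|\le2T$, the lemma follows by dyadic summation.
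\end{proof}

We now attach error terms to $G$. Let $c(k)$ be either $1$ or $\mu(k)^2$, and put
\begin{align*}
A_B(X)&=\sum_{k,l\ge1}c(k)\,l\,\psi\Big(\frac X{kl^2}\Big),\\
A_{W_q}(X)&=\sum_{k,l\ge1}c(k)\Big(\card\{0<u<ql:ku(ql-u)\le qX\}-ql\,\psi\Big(\frac X{qkl^2}\Big)\Big).
\end{align*}
These series converge because $\psi(w)\ll\min(w,w^2)\le w^{3/2}$. Note that $\psi(w)+2w$ is the measure of $\{\xi\in(0,1):\xi(1-\xi)\le w\}$. Euler's beta integral and continuation across $\sigma=1$ therefore give
\[
\int_0^\infty\psi(w)w^{-s-1}dw=\frac{\Gamma(1-s)^2}{s\Gamma(2-2s)}\qquad(1<\sigma<2).
\]
Hence, in the same strip,
\begin{equation}\label{e:mellin}
\int_0^\infty A_G(X)X^{-s-1}dX=\frac{G(s)}s\sum_kc(k)k^{-s}.
\end{equation}
Subtract from $A_G(X)$ the residue at $s=1$ of $X^s$ times the right side. Call the result $\delta_G(X)$ when $c(k)=1$, and $E_G(X)$ when $c(k)=\mu(k)^2$. Then $E_B=\Phi$, and
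\begin{equation}\label{e:conv}
E_G(X)=\sum_{d\ge1}\mu(d)\delta_G(X/d^2).
\end{equation}
By Lemma \ref{l:1} each residue is $X$ times a quadratic in $\log X$ with bounded coefficients. The cardinality in $A_{W_q}(X)$ is $O(X/(kl))$, and vanishes unless $kl\le2X$. Consequently
\begin{equation}\label{e:small}
\delta_G(X),\ E_G(X)\ll X^{3/4}\qquad(0<X\ll1).
\end{equation}

The functions $A_G$ need not be monotonic. The next lemma is a substitute.

\begin{lem}\label{l:4}
Let $F$ be $\delta_G$ or $E_G$. There is an absolute constant $C$ such that, for $X\ge1$ and $0\le h\le1$,
\[
F(Xe^h)-F(X)\ge-C\big(hX(\log2X)^2+X^{1/3}\big).
\]
\end{lem}

\begin{proof}
The change in the residue is acceptable. The function $\psi$ increases on $[0,\frac14]$ and has slope $-2$ thereafter. So a term of $A_B$ can decrease only if $kl^2\ll X$, and then by $O(hX/(kl))$. This settles the case $G=B$.

For $G=W_q$ put $w=X/(qkl^2)$. The term $(k,l)$ decreases by at most $ql(\psi(we^h)-\psi(w))$. This is not positive when $w\ge\frac14$. The terms with $w\le\frac1{16}$ contribute
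\[
\ll\sum_{w\le1/16}hqlw^2\ll hX\sum_{k,l}\frac1{kl}\min\Big(1,\frac X{kl^2}\Big)\ll hX(\log2X)^2.
\]

Suppose that $\frac1{16}<w<\frac14$. One of $k,l$ is at most $(16X)^{1/3}$. Fix it and call it $i$, and call the other $j$. Then $4we^h$ is $J/j$ or $(J/j)^2$ for some real $J$ independent of $j$, and $Je^{-h}<j\ll J$. Moreover $1\le ql\asymp X/(iJ)$.

The cardinality in $A_{W_q}$ is always $ql(\psi(w)+2w)+O(1)$. So the bracket is $2X/(kl)+O(1)$, and no term decreases by more than $O(1)$. We use this for the $O(1+hJ)$ values $j\le J+1$. For the other values,
\[
\psi(we^h)-\psi(w)\ll h(1-4we^h)^{-1/2}\ll hJ^{1/2}(j-J)^{-1/2}.
\]
The total decrease for a given $i$ is therefore $O(1+hX/i)$. It remains to sum over $i$.
\end{proof}

Fix a smooth function $\rho\ge0$ with support in $(0,1)$ and integral $1$. The entire function $\hat\rho(z)=\int e^{zh}\rho(h)\,dh$ and its derivatives decrease rapidly in vertical strips. Given $U\ge1$, put $F^\pm(X)=\int F(Xe^{\pm h/U})\rho(h)\,dh$. By Lemma \ref{l:4},
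\begin{equation}\label{e:unsmooth}
F(X)\ll|F^+(X)|+|F^-(X)|+XU^{-1}(\log X)^2+X^{1/3}\qquad(X\ge3).
\end{equation}
By Mellin inversion in \eqref{e:mellin} and a shift of the line past $s=1$,
\begin{equation}\label{e:int}
\delta_G^\pm(X)=\frac1{2\pi i}\int_{(1/2)}\zeta(s)G(s)X^s\hat\rho(\pm s/U)\frac{ds}s\qquad(X>0).
\end{equation}

\begin{lem}\label{l:5}
With $n\in\mathbb N$ and $\lambda$ as in Lemma \ref{l:1}, let
\[
V_G(X,T)=\frac X{T^2}\max_I\Big|\sum_{n\lambda X\in I}e\big(3(n\lambda X)^{1/3}\big)\Big|,
\]
where $I$ runs over the subintervals of $[(T/4\pi)^3,(T/\pi)^3]$. If $X\ge3$ and $1\le U\le X$, then
\[
\delta_G(X)\ll X^\eps\big(X/U+U^{1/2}\big)+\sum_TV_G(X,T),
\]
where $T$ runs over the powers of $2$ with $X^{1/3}\le T\le UX^\eps$.
\end{lem}

\begin{proof}
Since $X^{1/3}\le X/U+U^{1/2}$, it suffices by \eqref{e:unsmooth} to treat \eqref{e:int}. Move the line to $\sigma=-\eta$. The pole at $0$ and the range $|t|\le2$ contribute $O(1)$, and by symmetry we may suppose that $t>0$. By \eqref{e:left} and Stirling's formula, for $t\ge1$,
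\[
\frac{\zeta(s)G(s)}s=c\,t^{1/2+3\eta}\Big(\frac t{2\pi e}\Big)^{-3it}\sum_{n,\lambda}(n\lambda)^{s-1}+O(t^{-1/2+3\eta}),
\]
where $c$ depends only on $\eta$. The error contributes $O(U^{1/2+3\eta})$.

Insert a smooth dyadic partition of unity in $t$, and write $z=n\lambda X$. The term $(n,\lambda)$ at scale $T$ is
\[
Xz^{-1-\eta}T^{1/2+3\eta}\int w_T(t/T)\exp\Big(it\log z-3it\log\frac t{2\pi e}\Big)dt.
\]
Here $w_T$ is supported in $[\frac12,2]$, and it and each of its derivatives are $O((1+T/U)^{-A})$ for every fixed $A$. The phase is stationary at $t_0=2\pi z^{1/3}$. We use the method of stationary phase when $t_0\asymp T$, and integration by parts otherwise. Uniformly in $z$, the integral is
\[
c't_0^{1/2}w_T(t_0/T)e(3z^{1/3})+O\big((1+T/U)^{-A}\big)
\]
with an absolute constant $c'$. As $\sum(n\lambda)^{-1-\eta}\ll1$, these errors again total $O(U^{1/2+3\eta})$.

By partial summation in $z$, the main terms at scale $T$ contribute $O((1+T/U)^{-A}V_G(X,T))$. Finally, $V_G(X,T)=0$ for $T<X^{1/3}$, and the trivial bound $V_G(X,T)\ll T^{1+\eps}$ disposes of $T>UX^\eps$.
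\end{proof}

The first exponent in the next lemma is the one found by Atkinson \cite{At1} for $d_3(n)$. What matters here is the uniformity in $q$.

\begin{lem}\label{l:6}
For $X>0$ we have $\delta_{W_q}(X)\ll X^{37/75+\eps}$ and $\delta_B(X)\ll X^{7/18+\eps}$.
\end{lem}

\begin{proof}
By \eqref{e:small} we may suppose that $X$ is large. Put $P=T^3/X$ in Lemma \ref{l:5}.

For $G=B$ take $U=X^{2/3}$. When $\lambda=m^2$ is fixed we have $n\asymp P/m^2$, and the exponent pair $(\frac16,\frac23)$ (see \cite[Chapter 3]{GK}) gives
\[
V_B(X,T)\ll\frac TP\sum_{m\le\sqrt P}\Big(\frac{T^{1/6}P^{1/2}}m+\frac P{m^2T}\Big)\ll X^{1/2+\eps}T^{-1/3}+1\ll X^{7/18+\eps}.
\]

For $G=W_q$ take $U=X^{38/75}$. Split the sum into $O(X^\eps)$ boxes
\begin{equation}\label{e:box}
n\sim L_1,\qquad m\sim L_2,\qquad\xi:=l+m/q\sim L_3,\qquad L_1L_2L_3\asymp P,
\end{equation}
with $L_i\ge1$. Let $L=\max L_i$, so that $P^{1/3}\ll L\ll P$. We sum first over the corresponding variable $n$, $m$ or $l$. It runs over an interval of length at most $L$, and the other two can be chosen in $O(P/L)$ ways.

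The fourth derivative of the phase has absolute value $\asymp TL^{-4}$. This is clear for $n$ and $l$. For $m$, let $\varphi(m)=(m(m+ql))^{1/3}$ and $\theta=m/(m+ql)$. Then
\[
81m^4\varphi^{(4)}(m)/\varphi(m)=-80+40\theta+24\theta^2+40\theta^3-80\theta^4\in[-160,-11].
\]
So by van der Corput's test \cite[Theorem 5.13]{Tit} the inner sum is $\ll L^{5/7}T^{1/14}+L^{29/28}T^{-1/14}$. Hence
\[
V_{W_q}(X,T)\ll X^\eps\big(T^{11/14}X^{2/21}+T^{29/28}X^{-1/28}\big)\ll X^{37/75+\eps}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:1}}

\noindent Let $(n,a)=1$. As in \cite[\S\S3--4]{HV}, the identity $(ax-n)(ay-n)=n^2$ shows that $R(n;a)$ counts the divisors of $n^2$ congruent to $-n$ modulo $a$. Write such a divisor as $ku^2$ with $k$ squarefree, and $n=kuv$. Then
\[
R(n;a)=\sum_{\substack{kuv=n\\a|u+v}}\mu(k)^2.
\]
On summing over $n$ we must impose $(k,a)=(u,a)=1$. We detect the second condition by the M\"obius function, noting that a common divisor of $u$ and $a$ also divides $v$. This gives
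\[
\mathcal F_a(s)=\frac{\zeta(s)}{\zeta(2s)}\prod_{p|a}(1+p^{-s})^{-1}\sum_{b|a}\frac{\mu(b)}{b^{2s}}Z_{a/b}(s).
\]
The coefficients of $\zeta(s)Z_q(s)/\zeta(2s)$ have the summatory function $A_{W_q}(x/q)+qA_B(x/q^2)$, with $c(k)=\mu(k)^2$. Use this with $q=a/b$ and $x=N/(rb^2)$, where $r|a^\infty$, and subtract the residues. Since $\sum_{b|a}\mu(b)a/b=\phi(a)$, we obtain
\begin{equation}\label{e:key}
\Delta(N;a)=\Xi(N;a)+\sum_{r|a^\infty}(-1)^{\Omega(r)}\sum_{b|a}\mu(b)E_{W_{a/b}}\Big(\frac N{abr}\Big).
\end{equation}

To estimate $E_G$ we must deal with the large $d$ in \eqref{e:conv}. Put $Q_D(s)=\sum_{d\sim D}\mu(d)d^{-s}$ and
\[
\nu_j(D,T)=\sup_{1/4\le\sigma\le1/2}D^{2\sigma-1}\Big(\frac1T\int_{-T}^T|Q_D(2s)|^jdt\Big)^{1/j}.
\]
Trivially $\nu_j\ll1$. The mean value theorem for Dirichlet polynomials, applied to $Q_D$ and $Q_D^2$, gives
\begin{equation}\label{e:nu}
\nu_2(D,T)\ll D^{-1/2}+T^{-1/2},\qquad\nu_4(D,T)\ll(D^{-1/2}+T^{-1/4})\log2D.
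\end{equation}

\begin{lem}\label{l:7}
Let $X\ge3$, let $D_0,D,T$ denote numbers from $\{1,2,4,\dots\}$, and suppose that $D_0\le X$. Then
\begin{align*}
E_G(X)\ll X^{1/3}&+\sup_{X/3\le Y\le3X}\sum_{d<D_0}|\delta_G(Y/d^2)|\\
&+X^{1/2}\sum_{D_0\le D\le X}\ \sum_{T\le X^2}T^\eps\min\Big(1,\frac{T^3D^2}X\Big)^{1/4}\nu_4(D,T).
\end{align*}
When $G=B$, one may replace $\nu_4$ by $\nu_2$.
\end{lem}

\begin{proof}
Apply \eqref{e:unsmooth} with $U=X$, and use $E_G^\pm(X)=\sum_d\mu(d)\delta_G^\pm(X/d^2)$. The terms with $d<D_0$ are covered by the supremum. Those with $d>X$ total $O(X^{1/4})$ in absolute value, by \eqref{e:small}. By \eqref{e:int}, a block $d\sim D$ contributes
\[
\frac1{2\pi i}\int_{(1/2)}\zeta(s)G(s)Q_D(2s)X^s\hat\rho(\pm s/X)\frac{ds}s,
\]
and the range $|t|>X^2/2$ is negligible.

For $\frac14\le\sigma\le\frac12$ we have $\int_{-T}^T|\zeta(s)|^4dt\ll T^{3-4\sigma+\eps}$; see \cite[Chapter 7]{Tit}. Hence, by Lemma \ref{l:3} and H\"older's inequality, the integral of the absolute value of the integrand over $T/2\le|t|\le T$ (over $|t|\le1$ if $T=1$) at abscissa $\sigma$ is
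\begin{equation}\label{e:block}
\ll X^{1/2}T^\eps(T^3D^2/X)^{1/2-\sigma}\nu_4(D,T).
\end{equation}
For $G=B$ the pointwise bound of Lemma \ref{l:3} gives the same with $\nu_2$.

Let $T_*=(X/D^2)^{1/3}$. If $T_*<1$ we leave the path alone. Otherwise we move the part $|t|\le T_1$ to $\sigma=\frac14$, and average over $T_1\in[T_*,2T_*]$. The bound \eqref{e:block} then covers the vertical parts. It also covers the averaged horizontal parts, where $T^3D^2\asymp X$.
\end{proof}

We claim that, for some absolute $c>0$,
\begin{equation}\label{e:pnt}
E_G(X)\ll X^{1/2}\exp\big(-c\sqrt{|\log X|}\big)\qquad(X>0).
\end{equation}
By \eqref{e:small} we may suppose that $X$ is large. Take $D_0\asymp X^{1/77}$. By Lemma \ref{l:6} the supremum in Lemma \ref{l:7} is
\begin{equation}\label{e:3877}
\ll X^{37/75+\eps}D_0^{1/75}\ll X^{38/77+\eps}.
\end{equation}
The prime number theorem and partial summation give $\nu_4(D,T)\ll T\exp(-c'\sqrt{\log D})$ for some $c'>0$. When $T>\exp(\frac14c'\sqrt{\log X})$ we use \eqref{e:nu}. For smaller $T$ we use the bound just stated if $D>X^{1/4}$, and the estimate $(T^3D^2/X)^{1/4}\ll X^{-1/9}$ if $D\le X^{1/4}$. This proves \eqref{e:pnt}.

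In particular $E_G(X)\ll X^{1/2}$. So the double sum in \eqref{e:key} is
\[
\ll\Big(\frac Na\Big)^{1/2}\prod_{p|a}\frac{1+p^{-1/2}}{1-p^{-1/2}},
\]
which proves \eqref{e:t1a}. This quantity is $O(N^{1/2})$. Since $\Phi=E_B$, we also have
\[
\Xi(N;a)\ll N^{1/2}\frac{\phi(a)}a\prod_{p|a}(1-p^{-1/2})^{-1}=N^{1/2}\prod_{p|a}(1+p^{-1/2}),
\]
and \eqref{e:t1b} follows. \hfill$\square$

\section{Proof of Theorem \ref{t:2}}

\noindent The following lemma is the only place where \eqref{e:QRH} is used. Its proof borrows the mollifier from classical zero-density estimates.

\begin{lem}\label{l:8}
For $D,T\in\{1,2,4,\dots\}$ we have
\begin{align*}
\nu_2(D,T)&\ll(DT)^\eps\big(D^{-1/2}+(T^3D^2)^{-1/16}\big),\\
\nu_4(D,T)&\ll(DT)^\eps\big(D^{-1/2}+(T^3D^2)^{-1/20}\big).
\end{align*}
\end{lem}

\begin{proof}
For $T\ge D$ this follows from \eqref{e:nu}, so let $T<D$. Put $\alpha=\frac78+\eta$. By \eqref{e:QRH} and Littlewood's argument \cite[\S14.2]{Tit}, $1/\zeta(s)\ll\tau^\eps$ for $\sigma\ge\alpha$. Let
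\[
C(s)=\sum_{d\le T}\mu(d)d^{-s},\qquad h(s)=\frac1{\zeta(s)}-C(s)=\frac{1-\zeta(s)C(s)}{\zeta(s)}.
\]

Suppose that $V\ge T$, $\sigma=\alpha$ and $|t|\le V$. Then $\zeta(s)=\sum_{n\le V}n^{-s}+O(V^{1/8}/\tau)$ by \cite[Theorem 4.11]{Tit}. Thus $1-\zeta C$ differs by $O((VT)^{1/8}/\tau)$ from a Dirichlet polynomial supported on $(T,VT]$ with divisor-bounded coefficients. The mean value theorem gives
\begin{equation}\label{e:h}
\int_{-V}^V|h(\alpha+it)|^2dt\ll V^\eps\big(VT^{-3/4}+(VT)^{1/4}\big)\ll V^{1+\eps}T^{-1/2}.
\end{equation}

Now let $\frac14\le\sigma\le\frac12$ and $|t|\le T$. Apply Perron's formula, truncated at height $D^2$, to $\sum_{T<d\le u}\mu(d)d^{-2it}$ with $u\asymp D$. Moving the line to abscissa $\alpha$ and summing by parts, we find that
\[
D^{2\sigma-1}Q_D(2s)\ll D^{\alpha-1}\int_{-D^2}^{D^2}|h(\alpha+2it+iv)|\frac{dv}{1+|v|}+D^{-1}.
\]
We may take $\eta$ as small as we please. So, by Cauchy's inequality and \eqref{e:h},
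\[
\nu_2(D,T)^2\ll D^{-1/4+\eps}\int_{-3D^2}^{3D^2}\frac{|h(\alpha+iv)|^2}{T+|v|}\,dv+D^{-2}\ll D^{-1/4+\eps}T^{-1/2}.
\]
Perron's formula with $1/\zeta$ in place of $h$ gives $D^{2\sigma-1}Q_D(2s)\ll D^{-1/8+\eps}$. Combining the last two bounds, we get $\nu_4(D,T)\ll D^{-1/8+\eps}T^{-1/8}$. As $T<D$, both assertions follow.
\end{proof}

Lemmas \ref{l:7} and \ref{l:8} yield
\begin{equation}\label{e:master}
E_G(X)\ll\sup_{X/3\le Y\le3X}\sum_{d<D_0}|\delta_G(Y/d^2)|+X^{1/2+\eps}D_0^{-1/2}+X^{\vartheta+\eps},
\end{equation}
where $\vartheta=\frac7{16}$ for $G=B$ and $\vartheta=\frac9{20}$ for $G=W_q$. In the first case take $D_0\asymp X^{1/8}$, so that the supremum is $O(X^{5/12+\eps})$ by Lemma \ref{l:6}. In the second take $D_0\asymp X^{1/77}$ and use \eqref{e:3877}. Together with \eqref{e:small}, this gives
\begin{equation}\label{e:power}
\Phi(X)\ll X^{7/16+\eps},\qquad E_{W_q}(X)\ll X^{38/77+\eps}\qquad(X>0).
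\end{equation}

For the exponent $\frac{17}{37}$ we need better estimates for the exponential sums when $q$ is small. The first part of the next lemma is Theorem 2 of Robert and Sargos \cite{RS}. The second is a case of Lemma 1 of Fouvry and Iwaniec \cite{FI}.

\begin{lem}\label{l:9}
Let $K,D\ge1$ and $\kappa>0$, and fix a real $\alpha\ne0,1$. The number of integers $k_1,\dots,k_4\sim K$ with $|k_1^\alpha+k_2^\alpha-k_3^\alpha-k_4^\alpha|\le\kappa K^\alpha$ is $O(K^{2+\eps}+\kappa K^{4+\eps})$. The number of integers $r,r'\sim K$ and $d,d'\sim D$ with $|r/r'-(d/d')^2|\le\kappa$ is $O(KD\log2KD+\kappa K^2D^2)$.
\end{lem}

We need a version with shifted variables. We obtain it by van der Corput's transformation, the device on which \cite{RS} also rests. For $L\ge1$ and real $y,\beta$ let
\[
f(y;L,\beta)=\max_I\Big|\sum_{\xi\in I\cap(\mathbb Z+\beta)}e\big(y(\xi/L)^{1/3}\big)\Big|,
\]
where $I$ runs over the subintervals of $[L,2L)$.

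\begin{lem}\label{l:10}
\textup{(i)} Uniformly in $\beta$, there are $O(L^{2+\eps})$ solutions of
\[
|\xi_1^{1/3}+\xi_2^{1/3}-\xi_3^{1/3}-\xi_4^{1/3}|\le L^{-5/3},\qquad\xi_i\in\mathbb Z+\beta,\quad\xi_i\sim L.
\]
\textup{(ii)} Let $T\ge1$ and $y_1,\dots,y_J\ll T$. If $\beta_1,\dots,\beta_J$ take at most $q$ values modulo $1$, then
\[
\sum_{i\le J}f(y_i;L,\beta_i)\ll T^\eps J^{1/2}\big(q\,\mathcal N(\mathbf y;1)\,TL^2\big)^{1/4}+\sum_{i\le J}\frac L{1+|y_i|}.
\]
\end{lem}

\begin{proof}
Let $k$ run over $O(K)$ consecutive integers, let $\theta_k$ be real, and suppose that $c_k,\theta_k\ll1$. For $Y\ge1$,
\begin{multline}\label{e:fourth}
\sum_{j\ll Y}\max_{j\le y\le j+1}\max_I\Big|\sum_{k\in I}c_ke(y\theta_k)\Big|^4\\
\ll Y(\log2K)^4\card\{\mathbf k:|\theta_{k_1}+\theta_{k_2}-\theta_{k_3}-\theta_{k_4}|\le1/Y\}.
\end{multline}
Indeed, completion of the sum removes the maximum over intervals $I$, at the cost of the logarithms and of an additive twist of $c_k$. If $F(y)$ is the square of the complete sum, then $\max|F|^2\ll\int(|F|^2+|F'|^2)$ on each unit interval, and \eqref{e:fejer} applies.

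Write $f(y)=f(y;L,\beta)$. For $|y|\le L$ the Kusmin--Landau inequality gives $f(y)\ll L/(1+|y|)$. We shall show that
\begin{equation}\label{e:f4}
\sum_{Y-1\le j\le2Y}\ \max_{\substack{j\le y\le j+1\\y\ge Y}}f(y)^4\ll Y^{1+\eps}L^2\qquad(Y\ge L).
\end{equation}
First suppose that $Y\le L^2$, and put $K=Y/L$, so that $K^2\le Y$. Van der Corput's transformation \cite[Lemma 3.6]{GK} and partial summation give
\[
f(y)\ll\frac L{Y^{1/2}}\max_I\Big|\sum_{k\in I}e(k\beta)e\big(y^*(k/K)^{-1/2}\big)\Big|+L^{1/2},\qquad y^*=2(y/3)^{3/2}Y^{-1/2},
\]
where $I$ runs over intervals of integers $k\asymp K$. The shift $\beta$ now appears only in the coefficients, and $dy^*/dy\asymp1$. Split $k$ into $O(1)$ dyadic ranges. By \eqref{e:fourth} and Lemma \ref{l:9}, the left side of \eqref{e:f4} is $\ll L^4Y^{-2}\cdot YK^{2+\eps}+YL^2$, as required.

It follows that $\int_{-L^2}^{L^2}f(y)^4dy\ll L^{4+\eps}$. This gives (i), by the lower bound in \eqref{e:fejer}. In turn, (i) and \eqref{e:fourth} give \eqref{e:f4} for $Y>L^2$.

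For (ii) it remains, by symmetry, to treat the $y_i\ge L$. Let $r_j$ of them lie in $[j,j+1)$, and let $f_j$ be the largest corresponding value of $f(y_i;L,\beta_i)$. Then
\[
\sum_jr_jf_j\le\Big(\sum_jr_j\Big)^{1/2}\Big(\sum_jr_j^2\Big)^{1/4}\Big(\sum_jf_j^4\Big)^{1/4}.
\]
The three sums on the right are at most $J$, $\mathcal N(\mathbf y;1)$ and $O(qT^{1+\eps}L^2)$ respectively.
\end{proof}

\begin{lem}\label{l:11}
If $D\ge1$ and $qD\le x^{3/37}$, then
\[
\sum_{d\sim D}\Big|\delta_{W_q}\Big(\frac x{qd^2}\Big)\Big|\ll x^{17/37+\eps}.
\]
\end{lem}

\begin{proof}
We may suppose that $x$ is large. Apply Lemma \ref{l:5} with $U=x^{20/37}/(qD)$. Its first term contributes $O(x^{17/37+\eps})$ in total. Fix $T\le Ux^\eps$, put $P=qD^2T^3/x$, and consider one of the $O(x^\eps)$ boxes \eqref{e:box}. As $m<q\xi$, we have $L_2<2qL_3$. Hence
\begin{equation}\label{e:L}
L:=\max(L_1,L_3)\gg(P/q)^{1/3}=T(D^2/x)^{1/3}.
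\end{equation}
Let $M=L_1L_2L_3/L$, so that $ML\asymp P$.

If $L=L_3$ we fix $(n,m)$ and sum first over $\xi$, and we put
\[
r=nm,\qquad\beta=m/q,\qquad(q_1,q_2)=(1,q).
\]
Otherwise we fix $(m,l)$ and sum first over $n$, and we put
\[
r=m(m+ql),\qquad\beta=0,\qquad(q_1,q_2)=(q,1).
\]
In both cases there are $O(M)$ fixed pairs, each integer $r$ arises from $O(x^\eps)$ of them, and $\beta$ takes at most $q_2$ values modulo $1$. After splitting the sum in two we may suppose that $r\sim K$, where $K\asymp q_1M$. It therefore suffices to bound
\[
\Sigma=\frac TP\sum_{d\sim D}\Sigma_d,\qquad\Sigma_d=\sum_{\text{pairs}}f(y_{r,d};L,\beta),\qquad y_{r,d}=3\Big(\frac{xLr}{qq_1d^2}\Big)^{1/3}\asymp T.
\]

By \eqref{e:L},
\[
KD/T\ll q^2D^{7/3}Tx^{-2/3}\ll x^{24/37-2/3+\eps}\ll1.
\]
Now $|y_{r,d}-y_{r',d'}|\le1$ implies $r/r'-(d/d')^2\ll1/T$. So Lemma \ref{l:9} gives $\mathcal N(\mathbf y;1)\ll x^\eps q_1MD$, the points being counted with multiplicity. By Lemma \ref{l:10}(ii) with $J\ll MD$,
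\begin{equation}\label{e:b1}
\Sigma\ll x^\eps DT\Big(\frac{qT}{DPL}\Big)^{1/4}+D.
\end{equation}
In view of \eqref{e:L}, the first term is
\[
\ll x^{1/3+\eps}D^{1/12}T^{1/4}\ll x^{52/111+\eps}D^{-1/6}.
\]
This proves the lemma when $D\ge x^{2/37}$.

For smaller $D$ we use the estimate
\begin{equation}\label{e:b2}
\Sigma\ll x^\eps q^{1/2}DT\big(T^{1/8}P^{-1/4}+L^{-1/2}\big)+D.
\end{equation}
When $L^2>T$ this follows from \eqref{e:b1}. Suppose that $L^2\le T$, and fix $d$. Apply Cauchy's inequality, extend the sum to all $r\sim K$ and all $q_2$ values of $\beta$, complete the inner sum, and expand the square. This gives
\[
\Sigma_d^2\ll x^\eps M\sum_\beta\ \sum_{\substack{\xi,\xi'\in\mathbb Z+\beta\\\xi,\xi'\sim L}}f(z_{\xi,\xi'};K,0),\qquad z_{\xi,\xi'}=y_{K,d}\frac{\xi^{1/3}-\xi'^{1/3}}{L^{1/3}}.
\]
Here $|z_{\xi,\xi'}|\asymp T|\xi-\xi'|/L$. Since $T\ge L^2$, Lemma \ref{l:10}(i) and \eqref{e:pairs} give $\mathcal N(\mathbf z;1)\ll L^{2+\eps}$ for each $\beta$. Also $\sum(1+|z_{\xi,\xi'}|)^{-1}\ll L\log2L$. A second application of Lemma \ref{l:10}(ii) now gives
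\[
\Sigma_d^2\ll x^\eps q_2M\big(L^{3/2}T^{1/4}K^{1/2}+KL\big)\ll x^\eps qP^2\big(T^{1/4}P^{-1/2}+L^{-1}\big).
\]
This proves \eqref{e:b2}.

Finally, by \eqref{e:L}, \eqref{e:b2} and $qDT\le x^{20/37+\eps}$,
\begin{align*}
\Sigma&\ll x^\eps\big(q^{1/4}D^{1/2}T^{3/8}x^{1/4}+q^{1/2}D^{2/3}T^{1/2}x^{1/6}\big)+D\\
&\ll x^\eps\big(x^{67/148}D^{1/8}+x^{97/222}D^{1/6}\big).
\end{align*}
For $D\le x^{2/37}$ this is $O(x^{17/37+\eps})$.
\end{proof}

We deduce that
\begin{equation}\label{e:1737}
E_{W_q}(x/q)\ll x^{17/37+\eps}\qquad(x>0,\ q\in\mathbb N).
\end{equation}
If $x\ll1$ or $q>x^{3/37}$, this follows from \eqref{e:pnt}. Otherwise use \eqref{e:master} with $X=x/q$ and $D_0\le x^{3/37}/q<2D_0$. Then $(X/D_0)^{1/2}\asymp x^{17/37}$, and Lemma \ref{l:11} bounds the supremum.

By \eqref{e:power} and \eqref{e:1737}, each term of the double sum in \eqref{e:key} is
\[
\ll\min\Big(\Big(\frac N{abr}\Big)^{38/77+\eps},\Big(\frac N{b^2r}\Big)^{17/37+\eps}\Big).
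\]
Summation over $r$ and $b$ costs a factor $O(a^\eps)$. So the double sum is both $O(N^\eps(N/a)^{38/77})$ and $O(N^{17/37+\eps}a^\eps)$, and the second bound is needed only for $a\le N$. In the same way \eqref{e:power} gives
\[
\Xi(N;a)\ll a^{1+\eps}(N/a^2)^{7/16+\eps}\ll N^{7/16+\eps}a^{1/8}.
\]
This completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{t:3}}

\noindent Near $s=1$ we have $B(s)=-(s-1)^{-2}(1+o(1))$. Hence
\begin{equation}\label{e:Phi0}
\Phi(y)=\frac3{\pi^2}y\big((\log y)^2+O(1+|\log y|)\big)\qquad(0<y\le1).
\end{equation}
Fix $y_1$ so small that $\Phi\gg1$ on $[y_1/4,y_1]$. By Bertrand's postulate there is a prime $p$ with $N/p^2$ in this interval. By \eqref{e:t1a} and \eqref{e:pnt},
\[
\Delta(N;p)=(p-1)\Phi(N/p^2)+O(N^{1/4})\gg N^{1/2}.
\]
Together with \eqref{e:t1b}, this proves the first assertion.

Put $\mathcal L=\sqrt{\log N}/\log\log N$. For $a\le N^{1/2+\eta}$ the prime number theorem gives
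\[
\sum_{p|a}p^{-1/2}\le\big(\sqrt{2+4\eta}+o(1)\big)\mathcal L,
\]
and we use \eqref{e:t1b}. For larger $a$, the bound $\Phi(y)\ll y^{3/4}$ gives $\Xi(N;a)\ll N^{3/4}a^{-1/2+\eps}\ll N^{1/2}$, and we use \eqref{e:t1a}. As $\eta$ is arbitrary, this proves the upper bound in the second assertion.

For the lower bound we evaluate an Euler product at a complex point where its factors reinforce one another. This idea is familiar from work on Maier's irregularities of distribution; see Granville and Soundararajan \cite{GS}. Let
\[
z=(\tfrac12-\eta)\log N,\qquad b=\prod_{p\le z}p,\qquad\Pi=\prod_{p\le z}(1-p^{-1/2})^{-1}.
\]
Then $b=N^{1/2-\eta+o(1)}$ and $\log\Pi=(\sqrt{2-4\eta}+o(1))\mathcal L$. Put
\[
\Phi_b(y)=\sum_{r|b^\infty}(-1)^{\Omega(r)}\Phi(y/r).
\]
Continue \eqref{e:mellin} across $\sigma=1$, using \eqref{e:small} and \eqref{e:pnt}. We obtain
\[
\int_0^\infty\Phi_b(y)y^{-s-1}dy=\frac{\zeta(s)B(s)}{s\zeta(2s)}\prod_{p\le z}(1+p^{-s})^{-1}\qquad(\tfrac12\le\sigma<1),
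\]
the integral being absolutely convergent.

Take $s=\frac12+i\pi/\log z$. Since $\zeta(\frac12)\ne0$ and $B(\frac12)=-\pi/2$, the first factor has absolute value $\asymp1/\log z$. The logarithm of the absolute value of the product is
\[
-\sum_{p\le z}p^{-1/2}\cos\Big(\frac{\pi\log p}{\log z}\Big)+O(\log\log z)=(1+o(1))\log\Pi,
\]
because the primes $p\le z^{1-\eps}$ are negligible. Hence
\[
\int_0^\infty|\Phi_b(y)|y^{-3/2}dy\ge\Pi^{1+o(1)}.
\]

Let $\ell=\log N/\log\log N$. We use \eqref{e:pnt}, and separate $r\le e^{\ell/2}$ from $r>e^{\ell/2}$. The part of the last integral with $|\log y|>\ell$ is then
\[
\ll\Pi\exp\big(-\tfrac12c\sqrt\ell\big)+e^{-\ell/8}\prod_{p\le z}(1-p^{-1/4})^{-1}=o(1).
\]
So there is a $y_0$ with $|\log y_0|\le\ell$ and $|\Phi_b(y_0)|\ge y_0^{1/2}\Pi^{1+o(1)}$.

Put $u=(N/y_0)^{1/2}/b=N^{\eta+o(1)}$. By Ingham's theorem \cite{Ing} there is a prime $p$ in $[u,u+u^{3/4}]$. Let $a=bp$ and $y=N/a^2$, so that $y=y_0(1+O(u^{-1/4}))=N^{o(1)}$.

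For $|h|\le1$ we have $\psi(we^h)-\psi(w)\ll|h|^{1/2}w^{3/2}$, and hence
\[
\Phi(ve^h)-\Phi(v)\ll|h|^{1/2}(v^{1/2}+v^{3/2})\qquad(v>0).
\]
It follows that
\[
\frac{\Xi(N;a)}{\phi(a)}=\sum_{j\ge0}(-1)^j\Phi_b(y/p^j)=\Phi_b(y_0)+O\big(N^{-\eta/8+o(1)}\big).
\]
Since $\phi(a)\gg a/\log z$, we conclude that $|\Xi(N;a)|\ge N^{1/2}\Pi^{1+o(1)}$. The error term in \eqref{e:t1a} is $O(N^{1/4+o(1)})$, because $a=N^{1/2+o(1)}$. Letting $\eta$ tend to $0$ finishes the proof. \hfill$\square$

\section{Further Comments}

\noindent The secondary term changes the leading behaviour of $S(N;a)$ at $a=N^{1/2}$. By \cite{Jia}, for large $a$ we have $c_1(a)\ll\log\log a$ and $c_0(a)=-2(\log a)^2+O(\log a\log\log a)$. For $N^{1/2}\le a\le N^{1-\eps}$, \eqref{e:Phi0} shows that $\Xi$ adds $(\log(N/a^2))^2+o((\log N)^2)$ to the quadratic in $\mathcal M$. In this range, therefore,
\[
S(N;a)=(1+o(1))\frac{6N}{\pi^2a}\Bigg(\prod_{p|a}\frac{p-1}{p+1}\Bigg)\Big(\log\frac Na\Big)^2.
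\]

Theorem \ref{t:3} settles the size of $\Delta(N;a)$ when $a$ is unrestricted, but the best exponent for fixed $a$ remains open. The analogy with $d_3(n)$ suggests $\frac13$, and we have not proved this. There are two obstacles. First, the best exponent known for $d_3(n)$ itself is Kolesnik's $\frac{43}{96}=0.447\ldots$ \cite{Kol}. Secondly, $\mathcal F_1(s)=\zeta(s)^3/\zeta(2s)$, so a bound $\Delta(N;1)\ll N^\theta$ forces $\Re\varrho\le2\theta$ for every zero $\varrho$ of $\zeta$ with $\zeta(\varrho/2)\ne0$. Any exponent below $\frac7{16}$ would thus give information about the zeros that goes beyond \eqref{e:QRH}.

\end{document}
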